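\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}
\title{Rigidity of Critical Metrics of the Chen--Tian Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study X.~X.~Chen's question whether a critical metric of the functional $E_k$ in the anticanonical class of a Fano manifold must be K\"ahler--Einstein. Tosatti gave a positive answer for metrics of nonnegative Ricci curvature. We prove that for $E_2$ the bound $\mathrm{Ric}\geq-\frac12\omega$ suffices, in every dimension. For every $k$, we give a positive answer under a pinching condition that puts no restriction on the lowest Ricci eigenvalue when the others are nonnegative. We also give a positive answer, for every $k$ and with no curvature assumption, for metrics of Calabi type. The question for arbitrary metrics is not settled here.
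\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected Fano manifold of complex dimension $n$, and let $\omega$ be a K\"ahler form in $2\pi c_1(M)$. The Ricci form of $\omega$ can be written as
\[
\rho=\omega+\ddb f ,
\]
and $\omega$ is K\"ahler--Einstein exactly when the Ricci potential $f$ is constant. Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\rho$ with respect to $\omega$, and let $\sigma_j$ be their elementary symmetric functions. Thus
\[
(\omega+s\rho)^n=\sum_{j=0}^n\sigma_js^j\,\omega^n ,
\]
and we put $\sigma_{n+1}=0$. For $0\leq k\leq n$, the Chen--Tian functional $E_k$ is determined, up to a positive factor and an additive constant, by its variation in the direction $\ddb\dot\varphi$:
\[
\delta E_k=(k+1)\int_M\Delta\dot\varphi\;\rho^k\wedge\omega^{n-k}
-(n-k)\int_M\dot\varphi\,(\rho^{k+1}-\omega^{k+1})\wedge\omega^{n-k-1}.
\]
Here $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$.

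\begin{dfn}
The metric $\omega$ is \emph{$E_k$-critical} if $\delta E_k=0$ at $\omega$, that is, if
\begin{equation}\label{EL}
\Delta\sigma_k=\sigma_{k+1}-\binom{n}{k+1}.
\end{equation}
\end{dfn}

These functionals were introduced by Chen--Tian \cite{CT1,CT2} to study the convergence of the K\"ahler--Ricci flow. The functional $E_0$ is the Mabuchi energy. K\"ahler--Einstein metrics solve \eqref{EL} for all $k$, and Chen asked whether there are other solutions (see \cite{C,T}). For $k\geq1$ the equation is of sixth order in the K\"ahler potential. For $k\geq2$ it need not be elliptic once the Ricci curvature changes sign.

In \cite{SW}, Song--Weinkove proved that on a K\"ahler--Einstein Fano manifold $E_1$ is bounded below, and that every $E_k$ is bounded below on metrics of nonnegative Ricci curvature. Rubinstein \cite{R} extended these results. In \cite{Liu,Li}, Liu and Li showed that the holomorphic invariant attached to $E_k$ is a multiple of the Futaki invariant.

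For the critical points, the case $k=0$ is immediate and the case $k=n$ is due to Maschler \cite{M}. In \cite{T}, Tosatti proved that an $E_k$-critical metric with $\rho\geq0$ is K\"ahler--Einstein, and asked whether the sign condition is needed. When $k=1$, a suitable negative lower bound for the curvature is known to be enough \cite{SW,T}. For $2\leq k\leq n-1$, we have found no weaker hypothesis than $\rho\geq 0$ in the literature.

Our first theorem replaces nonnegativity by a negative lower bound when $k=2$. The bound does not depend on the dimension, and no upper bound is assumed.

\begin{thm}\label{thm-E2}
Let $n\geq3$. If $\omega$ is $E_2$-critical and $\rho\geq-\frac12\omega$, then $\omega$ is K\"ahler--Einstein.
\end{thm}

The argument of \cite{T} works at a minimum point of $\sigma_k$, and it does not give this theorem. At such a point the Ricci form may have one very large eigenvalue and two slightly negative ones. We use instead an integral form of the maximum principle, for a truncation of $\sigma_2$ corrected by the Ricci potential.

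For general $k$ we can control the minimum point under a pinching condition. Write $\lambda^-=\max\{-\lambda,0\}$ and $\Lambda=\max_i|\lambda_i|$.

\begin{thm}\label{thm-pinch}
Let $1\leq k\leq n-1$. If $\omega$ is $E_k$-critical and
\begin{equation}\label{pinch}
\lambda_1^-\,\lambda_2^-\,\Lambda^{k-1}<1\quad\text{on }M,
\end{equation}
then $\omega$ is K\"ahler--Einstein. In particular, the conclusion holds in each of the following cases:
\begin{enumerate}
\item $\rho$ has at most one negative eigenvalue at each point;
\item $\omega$ has nonnegative orthogonal bisectional curvature;
\item $-\delta\omega\leq\rho\leq C\omega$, where $0\leq\delta\leq C$ and $\delta^2C^{k-1}<1$.
\end{enumerate}
\end{thm}

A natural place to look for a counterexample is among metrics for which \eqref{EL} reduces to an ordinary differential equation. Recall that a real function $\tau$ is a \emph{Killing potential} if the vector field $g^{i\bar j}\tau_{\bar j}\partial_i$ is holomorphic.

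\begin{dfn}
The metric $\omega$ is \emph{of Calabi type} if it has a nonconstant Killing potential $\tau$ with $df\wedge d\tau=0$.
\end{dfn}

This class contains all $U(n)$-invariant metrics on $\mathbb{CP}^n$. It also contains the metrics in $2\pi c_1(M)$ given by the constructions of Calabi \cite{Ca} and Koiso--Sakane \cite{KS} on $\mathbb{CP}^1$-bundles. We show that it contains no counterexample, whatever the Ricci curvature may be.

\begin{thm}\label{thm-Calabi}
Let $0\leq k\leq n$. Every $E_k$-critical metric of Calabi type is K\"ahler--Einstein.
\end{thm}

\begin{rem}
These theorems do not answer Chen's question in full. They leave untreated the metrics that have no such symmetry and satisfy neither curvature hypothesis. We do not know whether the constant $\frac12$ is optimal, or whether a negative lower bound alone suffices for $3\leq k\leq n-1$.
\end{rem}

Section 2 fixes notation and contains the proofs of Theorems \ref{thm-E2} and \ref{thm-pinch}. Section 3 contains the proof of Theorem \ref{thm-Calabi} and its consequences for cohomogeneity one metrics and for products.

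\section{Rigidity under Curvature Conditions}

\subsection{Preliminaries}
We write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\rho=\sqrt{-1}R_{i\bar j}dz^i\wedge d\bar z^j$. For real functions $u,v$ we set
\[
\nabla u\cdot\nabla v=\operatorname{Re}\,(g^{i\bar j}u_iv_{\bar j}).
\]
Functions are integrated against $\omega^n$, so that $\int_Mu\Delta v=-\int_M\nabla u\cdot\nabla v$ whenever $u$ is Lipschitz and $v$ is smooth. Put
\[
c_j=\binom nj,\qquad p_j=\frac{\sigma_j}{c_j}=\frac{\rho^j\wedge\omega^{n-j}}{\omega^n}.
\]
Since $[\rho]=[\omega]$, each $p_j$ has mean value $1$. For $k\leq n-1$, the definition of $f$ and equation \eqref{EL} give
\begin{equation}\label{ELp}
\Delta f=n(p_1-1),\qquad \frac{k+1}{n-k}\,\Delta p_k=p_{k+1}-1 .
\end{equation}
We will use Newton's inequalities. They state that the normalized elementary symmetric functions $q_j$ of any $n$ real numbers satisfy $q_{j-1}q_{j+1}\leq q_j^2$.

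\subsection{Proof of Theorem \ref{thm-E2}}
\begin{proof}
Let
\[
\chi=\rho+\tfrac12\omega\geq0,\qquad q_j=\frac{\chi^j\wedge\omega^{n-j}}{\omega^n}\geq0 .
\]
Expanding $\rho=\chi-\frac12\omega$ gives
\begin{equation}\label{pq}
p_1=q_1-\tfrac12,\qquad p_2=q_2-q_1+\tfrac14,\qquad
p_3=q_3-\tfrac32q_2+\tfrac34q_1-\tfrac18 .
\end{equation}
We consider the functions
\[
u=\frac{3n}{n-2}(p_2-1),\qquad h=u-\tfrac34f .
\]
By \eqref{ELp} we have $\Delta u=n(p_3-1)$. Then \eqref{pq} gives
\begin{equation}\label{Lap-h}
\Delta h=n\Big(p_3-1-\tfrac34(p_1-1)\Big)=n\Big(q_3-\tfrac32q_2\Big).
\end{equation}
Write $u=u_++u_-$, where $u_+=\max\{u,0\}$ and $u_-=\min\{u,0\}$. We establish three inequalities.

First, $\chi-\frac32\omega=\ddb f$, so \eqref{Lap-h} can be written as
\[
\Delta h\;\omega^n=n\,\ddb f\wedge\chi^2\wedge\omega^{n-3}.
\]
We multiply by $-f$ and integrate. Since $\chi$ is closed and semipositive,
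\begin{equation}\label{I1}
\int_M\nabla h\cdot\nabla f
=n\int_M\sqrt{-1}\,\partial f\wedge\bar\partial f\wedge\chi^2\wedge\omega^{n-3}\geq0 .
\end{equation}

Second, we claim that $\Delta h\leq0$ wherever $u\leq0$. At such a point $p_2\leq1$, that is, $q_2\leq q_1+\frac34$. If $q_1=0$, then $\chi=0$ and the claim is clear. If $0<q_1\leq\frac32$, then $q_2\leq q_1^2\leq\frac32q_1$. If $q_1\geq\frac32$, then $q_2\leq q_1+\frac34\leq\frac32q_1$. In both of the last two cases
\[
q_1q_3\leq q_2^2\leq\tfrac32\,q_1q_2 ,
\]
and the claim follows from \eqref{Lap-h}. Hence
\begin{equation}\label{I2}
\int_M\nabla u_-\cdot\nabla h=-\int_Mu_-\,\Delta h\leq0 .
\end{equation}

Third, wherever $u>0$ we have $p_1^2\geq p_2>1$. Since $p_1\geq-\frac12$, it follows that $p_1>1$, that is, $\Delta f>0$. Hence
\begin{equation}\label{I3}
\int_M\nabla u_+\cdot\nabla f=-\int_Mu_+\,\Delta f\leq0,
\end{equation}
with equality only if $u_+\equiv0$.

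Now consider the Lipschitz function
\[
\psi=u_--\tfrac34f=h-u_+ .
\]
We use both expressions for $\psi$, together with $\nabla u_+\cdot\nabla u_-=0$ almost everywhere, to get
\begin{align*}
\int_M|\nabla\psi|^2
&=\int_M(\nabla h-\nabla u_+)\cdot\Big(\nabla u_--\tfrac34\nabla f\Big)\\
&=\int_M\nabla h\cdot\nabla u_--\frac34\int_M\nabla h\cdot\nabla f+\frac34\int_M\nabla u_+\cdot\nabla f .
\end{align*}
By \eqref{I2}, \eqref{I1} and \eqref{I3}, all three terms on the right are nonpositive. So they all vanish, and $\psi$ is constant. Equality in \eqref{I3} gives $u\leq0$. Since $u$ has mean value zero, $u\equiv0$. Therefore $f=-\frac43\psi$ is constant.
\end{proof}

\begin{rem}
The proof uses less than $\chi\geq0$. It is enough that $q_1\geq0$ and that the $(n-1,n-1)$-form $\chi^2\wedge\omega^{n-3}$ is semipositive. Indeed, the second condition gives \eqref{I1} and $q_2\geq0$. At a point where $q_1=0$, the inequality $q_2\geq0$ forces $\chi=0$. The rest of the argument is unchanged.
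\end{rem}

\subsection{Proof of Theorem \ref{thm-pinch}}
We follow Tosatti \cite{T} in working at a minimum point of $\sigma_k$. To allow negative curvature, we replace the Ricci eigenvalues by the G\r{a}rding eigenvalues of $\sigma_{k+1}$ (see \cite{G}).

\begin{proof}
At a point of $M$, differentiate $\prod_i(t+\lambda_i)$ a total of $n-k-1$ times and normalize the result to be monic. This gives
\[
P(t)=\sum_{j=0}^{k+1}\binom{k+1}{j}p_j\,t^{k+1-j}.
\]
By Rolle's theorem, $P(t)=\prod_{j=1}^{k+1}(t+\mu_j)$ for real numbers $\mu_1\leq\dots\leq\mu_{k+1}$ satisfying $\lambda_j\leq\mu_j\leq\lambda_n$. Comparing coefficients, we find
\begin{equation}\label{mu}
p_{k+1}=\prod_j\mu_j,\qquad
p_k=\frac1{k+1}\sum_j\prod_{i\neq j}\mu_i,\qquad
p_1=\frac1{k+1}\sum_j\mu_j .
\end{equation}

Let $x$ be any minimum point of $p_k$. By \eqref{ELp}, $\prod_j\mu_j\geq1$ at $x$. Suppose that $\mu_1<0$ at $x$. Since the product is positive, $\mu_2<0$ as well. Then
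\[
1\leq\prod_j\mu_j\leq\lambda_1^-\lambda_2^-\Lambda^{k-1},
\]
which contradicts \eqref{pinch}. So all $\mu_j$ are positive at $x$, and the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
p_k(x)\geq p_{k+1}(x)^{k/(k+1)}\geq1 .
\end{equation}
As $p_k$ has mean value $1$, it is identically $1$. Every point is then a minimum point, and equality holds throughout \eqref{amgm}. Thus $\mu_1=\dots=\mu_{k+1}=1$ everywhere. By \eqref{mu} we have $p_1\equiv1$, so $\Delta f=0$ and $f$ is constant.

Conditions (1) and (3) clearly imply \eqref{pinch}. We check that (2) implies (1). Take a unitary frame that diagonalizes $\rho$, with $e_i$ corresponding to $\lambda_i$. The vectors $Y=e_1+e^{\sqrt{-1}\theta}e_2$ and $Z=e_1-e^{\sqrt{-1}\theta}e_2$ are orthogonal. Averaging the inequality $R(Y,\bar Y,Z,\bar Z)\geq0$ over $\theta$ gives $R_{1\bar11\bar1}+R_{2\bar22\bar2}\geq0$. Therefore
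\[
\lambda_1+\lambda_2=R_{1\bar11\bar1}+R_{2\bar22\bar2}
+\sum_{j\neq1}R_{1\bar1j\bar j}+\sum_{j\neq2}R_{2\bar2j\bar j}\geq0,
\]
and so $\lambda_2\geq0$.
\end{proof}

\section{Rigidity of Metrics of Calabi Type}

We prove Theorem \ref{thm-Calabi} for nonnegative combinations of the equations \eqref{EL}, since this form is needed for products.

\begin{prop}\label{prop}
Let $a_0,\dots,a_n$ be nonnegative constants, not all zero. Suppose that $\omega$ is of Calabi type and that $S=\sum_ja_j\sigma_j$ satisfies
\begin{equation}\label{ELS}
\Delta S=\sum_{j=0}^na_j(\sigma_{j+1}-c_{j+1}).
\end{equation}
Then $\omega$ is K\"ahler--Einstein.
\end{prop}

We test \eqref{ELS} against the functions $\max\{\tau-t,0\}$. Such test functions are familiar from Donaldson's work on toric varieties \cite{D}. The transgression in Step 2 is a local form of the computation that identifies the holomorphic invariants of $E_k$ with the Futaki invariant \cite{CT1,Liu,Li}. We then apply the maximum principle to a truncated Futaki invariant. The equation is used only on level sets where $df=0$. There $\rho-\omega$ has rank at most one, so no ellipticity assumption is needed.

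\begin{proof}
Let $X=g^{i\bar j}\tau_{\bar j}\partial_i$, let $[t_-,t_+]$ be the range of $\tau$, and let $M_t=\{\tau>t\}$.

\medskip\noindent\emph{Step 1: level sets.}
The critical set of $\tau$ is the zero set of $X$. It is a proper analytic subset, so its complement is connected and has full measure. It follows that every level set of $\tau$ has measure zero, and that every level $t\in(t_-,t_+)$ contains a regular point. Moreover, $\tau$ is the Hamiltonian of a Killing field, so all its level sets are connected, by Atiyah \cite{A}.

Since $df\wedge d\tau=0$, the function $f$ is constant on each regular level. Near a regular point of any level, $f$ is a smooth function of $\tau$. The union of the regular levels is dense, so we conclude that
\[
f=F(\tau)\quad\text{on }\{t_-<\tau<t_+\},\qquad F\in C^\infty(t_-,t_+).
\]
In particular $Xf=F'(\tau)|\nabla\tau|^2$ is real.

For a smooth real function $\phi$, define
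\[
I_t(\phi)=-\int_{M_t}(\nabla\phi\cdot\nabla\tau+\phi\,\Delta\tau).
\]
This is continuous in $t$. For a regular value $t$, the divergence theorem gives
\begin{equation}\label{coarea}
I_t(\phi)=\int_{\{\tau=t\}}\phi\,|\nabla\tau|^2\,d\mu_t ,
\end{equation}
where $d\mu_t$ is the coarea measure of $\omega^n$. Put
\[
\Psi(t)=I_t(1),\qquad \Psi_2(t)=I_t(|\nabla\tau|^2).
\]
Both functions are positive on $(t_-,t_+)$. To see this at a critical value, bound \eqref{coarea} from below at nearby regular values by the contribution of a fixed neighborhood of a regular point, and pass to the limit.

\medskip\noindent\emph{Step 2: a transgression formula.}
Since $X$ is holomorphic,
\[
\iota_X\omega=\sqrt{-1}\,\bar\partial\tau,\qquad
\iota_X\rho=-\sqrt{-1}\,\bar\partial\Delta\tau,\qquad
\iota_X\ddb f=\sqrt{-1}\,\bar\partial(Xf).
\]
So the real function $\Delta\tau+\tau+Xf$ is holomorphic, hence constant. After adding a constant to $\tau$, we may assume that
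\begin{equation}\label{norm}
-\Delta\tau=\tau+Xf .
\end{equation}
For real parameters $r,s,t$, set
\[
\alpha_r=(1+s)\omega+r\ddb f,\qquad \eta_r=(1+s)\tau+rXf-t .
\]
Then $\iota_X\alpha_r=\sqrt{-1}\,\bar\partial\eta_r$. Contracting $X$ into $\partial f\wedge\alpha_r^n=0$ gives
\[
Xf\;\alpha_r^n=n\sqrt{-1}\,\partial f\wedge\bar\partial\eta_r\wedge\alpha_r^{n-1}.
\]
Therefore
\[
\frac{d}{dr}\big(\eta_r\alpha_r^n\big)
=Xf\,\alpha_r^n+n\eta_r\,\ddb f\wedge\alpha_r^{n-1}
=-n\sqrt{-1}\;d\big(\eta_r\,\partial f\wedge\alpha_r^{n-1}\big).
\]
We integrate from $r=0$ to $r=s$. We have $\alpha_s=\omega+s\rho$, and $\eta_s=\tau-t-s\Delta\tau$ by \eqref{norm}. So
\[
(\tau-t-s\Delta\tau)(\omega+s\rho)^n-(\tau-t+s\tau)(1+s)^n\omega^n=d(\partial f\wedge\Xi_{s,t}),
\]
where $\Xi_{s,t}$ is a smooth $(n-1,n-1)$-form on $M$, polynomial in $s$ and $t$. The coefficient of $s^{j+1}$ on the left is
\[
\big[(\tau-t)(\sigma_{j+1}-c_{j+1})-\sigma_j\Delta\tau-c_j\tau\big]\,\omega^n .
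\]
Put
\[
A=\sum_ja_jc_j>0,\qquad B=\sum_{j\geq1}a_j\binom{n-1}{j-1}\geq0 .
\]
Multiplying these coefficients by $a_j$, summing and using \eqref{ELS}, we obtain
\begin{equation}\label{trans}
\big[(\tau-t)\Delta S-S\Delta\tau-A\tau\big]\,\omega^n=d(\partial f\wedge\Xi_t),
\end{equation}
where $\Xi_t$ is smooth on $M$ and polynomial in $t$.

\medskip\noindent\emph{Step 3: the auxiliary function.}
Define
\[
D(t)=\int_{M_t}Xf,\qquad t\in[t_-,t_+].
\]
This function is continuous, and $D(t_+)=0$. Integrating \eqref{trans} over $M$ gives $\int_M\tau=0$, so $D(t_-)=0$ by \eqref{norm}. By the coarea formula and \eqref{coarea}, $D$ is $C^1$ on $(t_-,t_+)$ with
\begin{equation}\label{Dprime}
D'=-F'\,\Psi .
\end{equation}
Equation \eqref{norm} also gives
\begin{equation}\label{Psi}
\Psi(t)=\int_{M_t}\tau+D(t).
\end{equation}

Let $t$ be a regular value in a fixed compact subinterval of $(t_-,t_+)$. All error terms below are uniform on this subinterval. We compute $I_t(S)$ in two ways.

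First we integrate \eqref{trans} over $M_t$. On the left we use $\int_{M_t}(\tau-t)\Delta S=-\int_{M_t}\nabla S\cdot\nabla\tau$. On the right we use Stokes' theorem twice, together with $\partial f=F'(t)\,\partial\tau$ along $\partial M_t$. This gives
\begin{equation}\label{first}
I_t(S)-A\int_{M_t}\tau=F'(t)\int_{M_t}d(\partial\tau\wedge\Xi_t)=O(|F'(t)|).
\end{equation}

Next, on the level $\{\tau=t\}$ we have
\[
\rho=\omega+F''(t)\sqrt{-1}\,\partial\tau\wedge\bar\partial\tau+F'(t)\ddb\tau .
\]
Without the last term, the eigenvalues would be $1,\dots,1,\,1+F''(t)|\nabla\tau|^2$. Hence $S=A+BF''(t)|\nabla\tau|^2+O(|F'(t)|)$ on this level. By \eqref{coarea},
\begin{equation}\label{second}
I_t(S)=A\Psi(t)+BF''(t)\Psi_2(t)+O(|F'(t)|).
\end{equation}

Comparing \eqref{Psi}, \eqref{first} and \eqref{second}, we arrive at
\begin{equation}\label{key}
\big|A\,D(t)+B\,\Psi_2(t)F''(t)\big|\leq C\,|F'(t)| .
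\end{equation}
By continuity, this holds at the critical values as well.

\medskip\noindent\emph{Step 4: the maximum principle.}
Suppose that $D$ has a positive maximum. It is attained at some $t_0\in(t_-,t_+)$, and $F'(t_0)=0$ by \eqref{Dprime}. Then \eqref{key} gives
\[
B\,\Psi_2(t_0)F''(t_0)=-A\,D(t_0)<0,
\]
so $F''(t_0)<0$. Thus $F'<0$ immediately to the right of $t_0$, and $D'>0$ there by \eqref{Dprime}. This is impossible at a maximum. The same argument with the signs reversed excludes a negative minimum. Hence $D\equiv0$. Since $\Psi>0$, it follows that $F'\equiv0$, and $f$ is constant.
\end{proof}

Taking $a_k=1$ and all other $a_j=0$ proves Theorem \ref{thm-Calabi}. We finish with two consequences.

\begin{cor}
Let $\omega$ be $E_k$-critical for some $0\leq k\leq n$. Then $\omega$ is K\"ahler--Einstein in each of the following cases:
\begin{enumerate}
\item a compact connected Lie group with center of positive dimension acts effectively on $(M,\omega)$ by holomorphic isometries, with an orbit of real codimension one;
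\item $(M,\omega)$ is a K\"ahler product, and each factor is K\"ahler--Einstein or of Calabi type.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), a nonzero central element of the Lie algebra generates a holomorphic Killing field. Since $H^1(M,\mathbb R)=0$, this field has a Killing potential $\tau$. Both $\tau$ and $f$ are invariant under the group. The principal orbits are hypersurfaces with dense union, so $df\wedge d\tau=0$. Now Theorem \ref{thm-Calabi} applies.

In case (2), write $M=M'\times M''$, where $M'$ is a factor of Calabi type and the dimensions are $n'$ and $n''$. Then $\sigma_k=\sum_j\sigma'_j\sigma''_{k-j}$, and $\sigma''_i$ has mean value $\binom{n''}{i}$. Averaging \eqref{EL} over $M''$ and using Vandermonde's identity, we get on $M'$
\[
\Delta\sum_{j=0}^{n'}\binom{n''}{k-j}\sigma'_j
=\sum_{j=0}^{n'}\binom{n''}{k-j}\Big(\sigma'_{j+1}-\binom{n'}{j+1}\Big).
\]
This is \eqref{ELS}, and the coefficient with $j=\min\{k,n'\}$ is positive. By Proposition \ref{prop}, $M'$ is K\"ahler--Einstein. Every factor therefore satisfies $\rho=\omega$, and so does $M$.
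\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M.~F.~Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).
\bibitem{Ca} E.~Calabi, \emph{Extremal K\"ahler metrics}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982.
\bibitem{C} X.~X.~Chen, \emph{On the lower bound of energy functional $E_1$ (I): a stability theorem on the K\"ahler--Ricci flow}, J. Geom. Anal. 16 (2006).
\bibitem{CT1} X.~X.~Chen and G.~Tian, \emph{Ricci flow on K\"ahler--Einstein surfaces}, Invent. Math. 147 (2002).
\bibitem{CT2} X.~X.~Chen and G.~Tian, \emph{Ricci flow on K\"ahler--Einstein manifolds}, Duke Math. J. 131 (2006).
\bibitem{D} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).
\bibitem{G} L.~G\r{a}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).
\bibitem{KS} N.~Koiso and Y.~Sakane, \emph{Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds}, in: Lecture Notes in Math. 1201, Springer, 1986.
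\bibitem{Li} H.~Li, \emph{A new formula for the Chen--Tian energy functionals $E_k$ and its applications}, Int. Math. Res. Not. (2007); arXiv:math/0609724.
\bibitem{Liu} C.-J.~Liu, \emph{Bando--Futaki invariants on hypersurfaces}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{M} G.~Maschler, \emph{Central K\"ahler metrics}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{R} Y.~A.~Rubinstein, \emph{On energy functionals, K\"ahler--Einstein metrics, and the Moser--Trudinger--Onofri neighborhood}, J. Funct. Anal. 255 (2008); arXiv:math/0612440.
\bibitem{SW} J.~Song and B.~Weinkove, \emph{Energy functionals and canonical K\"ahler metrics}, Duke Math. J. 137 (2007); arXiv:math/0505476.
\bibitem{T} V.~Tosatti, \emph{On the critical points of the $E_k$ functionals in K\"ahler geometry}, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0506021.
\end{thebibliography}

\end{document}
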